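\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{choice}{Choice of $z$}

\newcommand{\F}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Prob}{Pr}
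\def\sm{\smallsetminus}

\begin{document}

\title[Parabolic subgroups and maximal cocliques]{Parabolic Subgroups and Maximal Cocliques in the Generating Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a maximal parabolic subgroup of a large finite simple group $G$ of Lie type. We show that every element outside $P$ generates $G$ together with some element of $P$, with exactly one family of exceptions, which consists of transvections in $\Sp_n(2)$. This determines which parabolic subgroups are maximal cocliques in the generating graph, and it is the analogue for groups of Lie type of a theorem of Kelsey and Roney-Dougal on alternating and symmetric groups. Outside the exceptional family, one conjugacy class of $P$ works for all elements, with probability at least $1/5$, and this probability tends to $1$ with the size of the field.
\end{abstract}

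\maketitle

\section{Introduction}

Every nontrivial element $x$ of a finite nonabelian simple group $G$ lies in a generating pair. This was proved by Guralnick and Kantor \cite{GK}, in answer to a question of Steinberg \cite{St}. In fact the second generator can be taken at random from a conjugacy class that does not depend on $x$; see \cite{GK,BGK}.

Results of this kind are often phrased in terms of the \emph{generating graph} $\Gamma(G)$, which goes back to Liebeck and Shalev \cite{LS}. Its vertices are the nontrivial elements of $G$, and its edges are the generating pairs. The obvious cocliques of $\Gamma(G)$ are the sets $M\sm\{1\}$, where $M$ is a maximal subgroup. Such a coclique is maximal precisely when every $x\in G\sm M$ generates $G$ together with an element \emph{of $M$}, and this does not always happen.

The problem of deciding when it happens arose in work of Cameron, Lucchini and Roney-Dougal \cite{CLR}, who wanted to know whether two elements with the same neighbours in $\Gamma(G)$ lie in the same maximal subgroups. Saunders \cite{Sa} classified the large maximal cocliques for $\PSL_2(p)$. Kelsey and Roney-Dougal \cite{KRD} solved the problem for the intransitive maximal subgroups of $A_n$ and $S_n$, and for all maximal subgroups in certain prime degrees. We are not aware of an earlier result for an infinite family of groups of Lie rank greater than one.

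In groups of Lie type, parabolic subgroups play the part of the intransitive subgroups. We solve the problem for these subgroups, in all but finitely many groups. Call $(G,P)$ \emph{exceptional} if $G=\Sp_n(2)$ and $P$ is the stabilizer of a nonzero vector.

\begin{theorem}\label{t:main}
Let $G$ be a finite simple group of Lie type whose order is sufficiently large, let $P$ be a maximal parabolic subgroup of $G$, and let $x\in G\sm P$. The following are equivalent:
\begin{itemize}
\item[(i)] there is no $z\in P$ with $\gen{x,z}=G$;
\item[(ii)] $(G,P)$ is exceptional and $x$ is a transvection.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:coclique}
Let $G$ and $P$ be as in Theorem~\ref{t:main}. If $(G,P)$ is not exceptional, then $P\sm\{1\}$ is a maximal coclique of $\Gamma(G)$. If $(G,P)$ is exceptional, then $P\sm\{1\}$ lies in a unique maximal coclique, which is obtained by adjoining all transvections.
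\end{corollary}

The exception resembles the one found in \cite{KRD}, where transpositions can be adjoined to $S_k\times S_{n-k}$ when $n$ and $k$ have a common factor. It has no effect on the application that motivated the problem.

\begin{corollary}\label{c:twins}
Let $G$ be as in Theorem~\ref{t:main}. Two vertices with the same neighbours in $\Gamma(G)$ lie in the same parabolic subgroups of $G$.
\end{corollary}

Apart from the exceptional case, we obtain Theorem~\ref{t:main} from the following statement, which is a relative form of the theorem of Guralnick and Kantor.

\begin{theorem}\label{t:prob}
Let $G$ and $P$ be as in Theorem~\ref{t:main}, with $G$ defined over $\F_q$, and assume that $(G,P)$ is not exceptional. There is $z\in P$ such that, for every $x\in G\sm P$, the proportion of $h\in P$ with $\gen{x,z^h}=G$ is at least $1/5$. This proportion tends to $1$ as $q\to\infty$, uniformly in $G$, $P$ and $x$.
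\end{theorem}

Our argument gives no explicit bound on the order of the excluded groups, and we do not treat non-parabolic maximal subgroups.

\subsection{Idea of the proof}

The usual method is to find an element $z$ with few maximal overgroups, and to add up the fixed point ratios of $x$ on the corresponding coset spaces. Here we may conjugate $z$ only by elements of $P$. Fixed point ratios are averages over all of $G$, so they give little information. We must also use that $x\notin P$, and not just that $x\neq1$.

In bounded rank there is a soft substitute. If all $P$-conjugates of $x$ lie in a proper subgroup $K$, then $K$ contains a subgroup that is normalized by $P$ and is not contained in $P$. Such a subgroup is normal in $G$, which is absurd. We run this argument in the algebraic group, and make it quantitative by results of Larsen and Pink \cite{LP}.

Most of the work concerns classical groups of large dimension $n$, where $P$ is the stabilizer of a subspace $U$. We choose $z\in P$ with two properties. First, a power of $z$ has a fixed space of codimension $O(\log n)$. This leaves very few irreducible overgroups (Section~\ref{s:overgroups}); elements of this sort are familiar from recognition algorithms, see for example \cite{GNP}. Second, $z$ has as few invariant subspaces of small dimension as $P$ allows. As in \cite{GK,BGK,FGG}, discarding small invariant subspaces is what makes a union bound succeed over the smallest fields.

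It remains to show that a random $P$-conjugate $g$ of $x$ preserves none of the $z$-invariant subspaces. We start from a vector of $U$ that $g$ moves out of $U$. Conjugation by suitable subgroups of the unipotent radical of $P$ changes one block of the matrix of $g$ by a linear function of another, and in this way one nonzero block produces all the others that we need (Section~\ref{s:random}).

\subsection{Notation}

Matrices act on the left, and $x^h=h^{-1}xh$. We write $\Fix(g)$ for the fixed space of $g$ and $[V,g]$ for the image of $g-1$. Random elements of a finite group are uniformly distributed. The symbols $O(\cdot)$ and $\ll$ hide absolute constants, and $\ll_r$ hides a constant depending on $r$.

Throughout, $\Omega$ is one of the groups $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Omega^\pm_n(q)$ ($n$ even) or $\Omega_n(q)$ ($nq$ odd). Its natural module is $V=\F_Q^n$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. If $\Omega\ne\SL_n(q)$, then $(\cdot,\cdot)$ is the invariant bilinear or hermitian form, and we use the word ``singular'' also for isotropic vectors in symplectic and unitary spaces. For subspaces $C$ and $D$, we write $(C,D)=0$ if they are orthogonal. Standard facts on classical groups can be found in \cite{KL}.

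\section{Overgroups}\label{s:overgroups}

\subsection{Some elements}\label{ss:elements}

We build $z$ from the following pieces.

\begin{itemize}
\item[$\diamond$] A \emph{Singer cycle} of $\GL_d(Q)$ is an element of order $Q^d-1$. Its $(Q-1)$th power is a \emph{special Singer cycle}. Both are irreducible, and the latter has determinant $1$.
\item[$\diamond$] Let $C\oplus C^*$ be a nondegenerate sum of two totally singular $d$-spaces. Each $t\in\GL(C)$ extends uniquely to an isometry preserving $C^*$, and we always use this extension. If $t$ is irreducible and $C\cong C^*$ as $\gen t$-modules, then $t$ has order at most $Q^{d/2}+1$. For a Singer cycle in the symplectic or orthogonal case, $C\cong C^*$ only if $(d,q)$ is $(1,2)$, $(1,3)$ or $(2,2)$. In the orthogonal case with $q$ odd, the spinor norm of the extension is $\det t$ modulo squares.
\item[$\diamond$] The groups $\Sp_d(q)$ and $\SO^-_d(q)$ contain irreducible elements of order $q^{d/2}+1$. For odd $d\ge5$, the group $\SU_d(q)$ contains an irreducible element of order $(q^d+1)/(q+1)$. See \cite{Hu}. We call these elements \emph{Singer isometries}.
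\item[$\diamond$] A regular unipotent element of $\Sp_d(q)$, $\SU_d(q)$ or $\Omega_d(q)$ ($dq$ odd) has one Jordan block, and it stabilizes a maximal totally singular subspace.
\item[$\diamond$] Write $\Omega_4^+(2)=\SL_2(2)\otimes\SL_2(2)\le\Sp_4(2)$, and let $J$ be the tensor product of an element of order $3$ and an involution. Then $J$ has no nonzero fixed vector, and its only proper nonzero submodule is a totally singular $2$-space. Any totally singular $2$-space can be made to play this role.
\end{itemize}

\subsection{A criterion for generation}

For a prime $a\ge7$, set
\[
\Phi=\frac{Q^a-1}{(Q-1)\gcd(a,Q-1)}.
\]

\begin{lemma}\label{l:Phi}
Write $Q=Q_0^b$, with $Q_0$ a prime power.
\begin{itemize}
\item[(i)] If $a\nmid d$, then $\Phi$ is coprime to $Q^d-1$.
\item[(ii)] The order of $Q_0$ modulo $\Phi$ is $ab$.
\item[(iii)] If $b\le2$, then no power of $Q_0$ is congruent to $-1$ modulo $\Phi$.
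\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\gcd(Q^a-1,Q^d-1)=Q-1$. The greatest common divisor of $Q-1$ and $(Q^a-1)/(Q-1)$ is $\gcd(a,Q-1)$, and $a^2$ does not divide $(Q^a-1)/(Q-1)$. This gives (i).

By Zsigmondy's theorem \cite{Zs}, for each $m\ge7$ there is a prime modulo which $Q_0$ has order $m$. For $m=ab$, and also for $m=a$ if $b\le2$, this prime divides $Q^a-1$ but not $Q-1$, so it divides $\Phi$. The first choice gives (ii). The second gives (iii), because $a$ is odd.
\end{proof}

\begin{definition}\label{d:admissible}
Let $a$ be a prime with $\log n\le a\le 6\log n$ and $a\nmid n$. An element $z\in\Omega$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(1)] There is a $z$-invariant decomposition $V=A\oplus V'$ if $\Omega=\SL_n(q)$, and $V=(A\oplus A^*)\perp V'$ with $A$ and $A^*$ totally singular otherwise. Here $\dim A=a$.
\item[(2)] On $A\cong\F_{Q^a}$, the element $z$ is multiplication by $\delta\zeta$, where $\delta\in\F_Q^\times$ and $\zeta$ has order $\Phi$.
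\item[(3)] No composition factor of $z$ on $V'$ has dimension divisible by $a$.
\item[(4)] The order of $z$ modulo scalars is at least $Q^{n/7}$.
\end{itemize}
\end{definition}

Suppose that $z$ is admissible and $n$ is large. By Lemma~\ref{l:Phi}(i), some power $y$ of $z$ acts as $\zeta$ on $A$ and trivially on $V'$. Let $\Lambda$ be the set of eigenvalues of $y$ other than $1$. It consists of the $a$ numbers $\zeta^{Q^i}$ and, if $\Omega\ne\SL_n(q)$, of the $a$ numbers $\zeta^{-Q^{i+1}/q}$. By Lemma~\ref{l:Phi}(ii) and (iii), all these numbers are distinct. So $A$ is an irreducible homogeneous component for $y$, and hence also for $z$. We refer to the projection onto this component as the projection onto $A$.

Besides Aschbacher's theorem, we need the following result of Guralnick and Saxl.

\begin{theorem}[{\cite[Theorem 7.1]{GS}}]\label{t:GS}
Let $n>10$, and let $M$ be a maximal subgroup of $\Omega$ in Aschbacher's class $\mathcal S$. Either $M$ is an alternating or symmetric group modulo scalars, of degree $n+1$ or $n+2$, acting on its fully deleted permutation module, or every eigenspace of every nonscalar element of $M$ has codimension at least $\sqrt n/2$.
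\end{theorem}

\begin{proposition}\label{p:criterion}
Let $n$ be sufficiently large, let $z\in\Omega$ be admissible, and let $g\in\Omega$. Assume that $H=\gen{g,z}$ is irreducible and that $gA$ has nonzero projection onto $A$. Then either $H=\Omega$, or $\Omega=\Sp_n(q)$ with $q$ even and $H$ preserves a quadratic form whose polarization is $(\cdot,\cdot)$.
\end{proposition}

\begin{proof}
Suppose that $H$ lies in a maximal subgroup $M$. By \cite{As} (see also \cite{KL}), $M$ belongs to one of the classes $\cC_2,\ldots,\cC_8,\mathcal S$. Let $y$ and $\Lambda$ be as above, so that $\Fix(y)$ has codimension at most $2a$. Recall that elements of $S_{n+2}$ have order $e^{o(n)}$.

\emph{Class $\cC_2$.} Here $M$ permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_t$ into $m$-spaces, with $t\geq 2$. If $m\le2a$, then $z$ has order at most $e^{o(n)}Q^{4a^2}$, contrary to (4). So $m>2a$. Then each $V_i$ meets $\Fix(y)$ nontrivially, and is therefore $y$-invariant. It follows that $A$ lies in one summand, say $V_1$, and so $zV_1=V_1$. The summand $gV_1$ is $y$-invariant and has nonzero projection onto $A$, so it contains $A$. Hence $gV_1=V_1$, and $H$ is reducible, a contradiction.

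\emph{Class $\cC_3$.} Here $M$ normalizes an extension field of $\F_Q$ of prime degree $b$, with $b\mid n$. If $y$ does not commute with an element $c$ of this field, then $\Fix(y)\cap c\Fix(y)=0$, which is impossible since $\dim\Fix(y)>n/2$. So $y$ centralizes the field, and $A$ is a vector space over it. This gives $a=b$, whereas $a\nmid n$.

\emph{Class $\cC_4$.} Here $y=y_1\otimes y_2$, with semisimple factors of dimensions $2\le n_1\le n_2$. If $y_1$ is not scalar, then $\Fix(y)$ has codimension at least $n_2\ge\sqrt n>2a$. If $y_1$ is scalar, then $y$ has no simple eigenvalue. Both are false.

\emph{Class $\cC_5$.} Here $M$ is conjugate to a subgroup of $\F_Q^\times\GL_n(Q_0)$, where $Q=Q_0^b$ and $b>1$. Since $y$ is a power of $y^{Q-1}$, it lies in the corresponding conjugate of $\GL_n(Q_0)$. So $\Lambda$ is closed under taking $Q_0$th powers. The orbit of $\zeta$ has size $ab$, by Lemma~\ref{l:Phi}(ii). Therefore $b=2$, $\Omega\neq\SL_n(q)$, and this orbit is all of $\Lambda$. In particular it contains $\zeta^{-Q/q}$. As $Q/q$ is $1$ or $Q_0$, this contradicts Lemma~\ref{l:Phi}(iii).

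\emph{Classes $\cC_6$ and $\cC_7$.} In class $\cC_6$, the order of $M$ modulo scalars is $n^{O(\log n)}$. In class $\cC_7$, the group $M$ modulo scalars embeds in $\PGL_d(Q)\wr S_t$, with $n=d^t$ and $t\ge2$, so its elements have order at most $t!\,Q^{dt}\le Q^{O(\sqrt n)}$. Both contradict (4).

\emph{Class $\mathcal S$.} As $2a<\sqrt n/2$, Theorem~\ref{t:GS} shows that $M$ modulo scalars embeds in $S_{n+2}$. Again this contradicts (4).

\emph{Class $\cC_8$.} If $\Omega=\SL_n(q)$, then $M$ consists of similarities of a nondegenerate form. The order of $y$ is coprime to $Q-1$, so $y$ is an isometry. Hence $\Lambda=\{\zeta^{Q^i}\}$ contains $\zeta^{-1}$ or $\zeta^{-\sqrt Q}$, contrary to Lemma~\ref{l:Phi}(iii). The only other members of $\cC_8$ are the orthogonal subgroups of $\Sp_n(q)$ with $q$ even.
\end{proof}

\section{Random conjugates}\label{s:random}

In this section $\Omega\ne\SL_n(q)$ and $n>10$. Let $P$ be a maximal parabolic subgroup of $\Omega$, so that $P$ is the stabilizer of a totally singular $k$-space $U$. Write
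\[
V=(U\oplus U')\perp W,\qquad w=\dim W=n-2k,
\]
with $U'$ totally singular. Since $P$ is maximal, $W$ is not an orthogonal plane of plus type.

Fix $x\in\Omega\sm P$, let $h$ be a random element of $P$, and put $g=x^h$. If $K\le P$ and $r\in K$ is random and independent of $h$, then $g^r$ has the same distribution as $g$. So, to bound the probability of an event, we may fix $g\notin P$ and bound its probability for $g^r$. We call this \emph{averaging over $K$}. Note that $(g^rv,v')=(grv,rv')$.

\subsection{The unipotent radical}

Let $R$ be the unipotent radical of $P$. We recall two facts about it.

First, each $r\in R$ is trivial on $U$, and it acts on $W$ as $1+\varphi_r$ with $\varphi_r\in\Hom(W,U)$. The map $r\mapsto\varphi_r$ is a homomorphism onto $\Hom(W,U)$. For $f\in U'$, the $W$-component of $rf$ is $-\varphi_r^*(f)$, where $\varphi_r^*\colon U'\to W$ is the adjoint map.

Second, for $S\le U$ let $R_S=\{r\in R:[V,r]\le S\}$. This group is trivial on $S^\perp$. The formula
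\[
\beta_r(v,v')=((r-1)v,v')
\]
identifies $R_S$ with the additive group of all forms on $V/S^\perp$ that are symmetric (if $\Omega$ is symplectic), alternating (if $\Omega$ is orthogonal) or skew-hermitian (if $\Omega$ is unitary). Consequently:
\begin{equation}\label{e:beta}
\parbox{0.85\textwidth}{if $v\notin S^\perp$ and $r\in R_S$ is random, then $\beta_r(\cdot,v)$ is uniformly distributed on a subgroup of index at most $q$ in the dual of $V/S^\perp$.}
\end{equation}
In the symplectic case the index is $1$.

\subsection{Images of subspaces of $U$}

\begin{lemma}\label{l:vector}
Let $v\in V\sm U$ be singular, and let $r$ be a random element of the pointwise stabilizer $P_0$ of $U$ in $P$.
\begin{itemize}
\item[(i)] If $D\le U'$, then $\Prob[(D,rv)=0]\le qQ^{-\dim D}$.
\item[(ii)] If $v\notin U^\perp$, then the $W$-component of $rv$ is uniformly distributed in $W$. If $v\in U^\perp$, then this component spans a uniformly random singular $1$-space of $W$.
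\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses on $v$ are invariant under $P_0$, so in each case we may let $r$ be random in a subgroup of $P_0$ of our choice.

Suppose that $v\in U^\perp$. Its $W$-component $v_0$ is nonzero and singular. For random $r\in R$ we have $rv=v+\varphi_r(v_0)$, with $\varphi_r(v_0)$ uniform in $U$, and (i) follows. The classical group of $W$ lies in $P_0$ and is transitive on the singular $1$-spaces of $W$, which gives (ii).

Suppose that $v\notin U^\perp$, so its $U'$-component $f$ is nonzero. For $r\in R_U$ and $d\in D$ we have $(d,rv)=(r^{-1}d,v)=(d,v)-\beta_r(d,v)$, and (i) follows from \eqref{e:beta}. For random $r\in R$ the vector $\varphi_r^*(f)$ is uniform in $W$, which gives (ii).
\end{proof}

\begin{lemma}\label{l:first}
Let $0\ne S\le U$.
\begin{itemize}
\item[(i)] $\Prob[gS\le U]\le Q^{-\dim S}$, and this probability is zero if $S=U$.
\item[(ii)] If $D\le U'$, or if $D\le W$ and $w\ge6$, then
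\[
\Prob[\,gS\not\le U\text{ and }(gS,D)=0\,]\le2qQ^{-\dim D}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $gS\le U$ if and only if $hS$ lies in $U\cap x^{-1}U$, which is a proper subspace of $U$. Since $P$ induces at least $\SL(U)$ on $U$, the subspace $hS$ is uniformly distributed among those of its dimension. This proves (i).

For (ii), average over $P_0$. We have $g^rS=r^{-1}gS$, so we may assume that $gS\not\le U$ and apply Lemma~\ref{l:vector} to a vector $v\in gS\sm U$. If $D\le W$, we also use that $W$ has at least $Q^w/(2q)$ nonzero singular vectors, of which at most $Q^{w-\dim D}$ are orthogonal to $D$.
\end{proof}

\subsection{From one block to another}

\begin{lemma}\label{l:transfer}
\leavevmode
\begin{itemize}
\item[(i)] Let $C,D\le W$ with $C\cap D=0$. Then
\[
\Prob[\,(gU,D)\ne0\text{ and }(gC,D)=0\,]\le Q^{-\dim C}.
\]
\item[(ii)] Let $S\le U$, let $S'$ be a complement to $S^\perp$ in $V$, and let $D\le S^\perp$. Then
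\[
\Prob[\,(gS,D)\ne0\text{ and }(gS',D)=0\,]\le qQ^{-\dim S}.
\]
In the symplectic case the factor $q$ can be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), average over $\{r\in R:\varphi_r(D)=0\}$. This group is trivial on $U$ and on $D$, so the first condition does not depend on $r$. We may therefore fix $d\in D$ with $(gU,d)\ne0$. For $c\in C$,
\[
(g^rc,d)=(gc,d)+(g\varphi_r(c),d).
\]
The restriction of $\varphi_r$ to $C$ is uniform in $\Hom(C,U)$. So the right-hand side is a uniformly random linear functional of $c$, and (i) follows.

For (ii), average over $R_S$, which is trivial on $S$ and on $D$. We may fix $d\in D$ with $(gS,d)\neq0$, that is, with $g^{-1}d\notin S^\perp$. For $v\in S'$,
\[
(g^rv,d)=(gv,d)+\beta_r(v,g^{-1}d),
\]
and we conclude by \eqref{e:beta}.
\end{proof}

\subsection{Two special situations}

From now on, when $\Omega$ is symplectic and $q$ is even, a \emph{quadratic form} means one whose polarization is $(\cdot,\cdot)$. If $\kappa$ is such a form, then the others are the forms $\kappa+(\cdot,c)^2$ with $c\in V$. If an element $t\in\Omega$ preserves $\kappa$, then it preserves $\kappa+(\cdot,c)^2$ exactly when $c\in\Fix(t)$.

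\begin{lemma}\label{l:quadratic}
Let $\Omega=\Sp_n(q)$ with $q$ even, and let $z\in P$ with $\Fix(z)=0$. The probability that $\gen{g,z}$ preserves a quadratic form is at most $1/q$.
\end{lemma}

\begin{proof}
There is at most one $z$-invariant quadratic form, and we may assume that there is one, say $\kappa$. The square root of $\kappa$ is a $z$-invariant linear functional on $U$. Since $1$ is not an eigenvalue of $z$, it follows that $\kappa$ vanishes on $U$.

Average over $R_U$. For $r\in R_U$ we have $r^2=1$ and
\[
\kappa(rv)=\kappa(v)+\beta_r(v,v)=\kappa(v)+(v,c_r)^2,
\]
where $r\mapsto c_r$ is a homomorphism of $R_U$ onto $U$. Now $g^r$ preserves $\kappa$ if and only if $g$ preserves $\kappa+(\cdot,c_r)^2$. The vectors $c_r$ for which this holds lie in one coset of $U\cap\Fix(g)$. This is a proper subspace of $U$, because $g\notin P$.
\end{proof}

\begin{lemma}\label{l:plane}
Let $\Omega=\Omega^\pm_n(q)$ and $k=1$. The probability that $U\oplus U'$ contains an eigenvector of $g$ is at most $1/q+q^{2-n/2}$.
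\end{lemma}

\begin{proof}
Let $U=\gen e$ and $U'=\gen f$, and average over $R$. We have $r(U\oplus U')=\gen{e,f+v}$, with $v$ uniform in $W$, and we ask whether this plane contains an eigenvector of $g$.

Let $E$ be an eigenspace of $g$, of codimension $j$. Then $e\notin E$, since $g\notin P$. So $E^\perp\cap e^\perp$ has dimension $j-1$, and if the plane meets $E$ nontrivially then $f+v$ is orthogonal to $E^\perp\cap e^\perp$. This is impossible if $e\in E^\perp$. Otherwise it imposes $j-1$ independent affine conditions on $v$, and has probability $q^{1-j}$.

Finally $j\ge2$, because $\Omega$ contains no scalar multiple of a reflection, and at most one eigenspace has $j<n/2$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:prob}}

Since $h$ and $h^{-1}$ have the same distribution, it makes no difference whether we conjugate $x$ or $z$. We continue to conjugate $x$.

\subsection{Bounded rank}

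Let $\bG$ be a simple algebraic group of adjoint type and rank $r$ over $\overline{\F}_p$. For a Steinberg endomorphism $F$ of $\bG$, let $q_F$ be the absolute value of its eigenvalues on the character group of an $F$-stable maximal torus. Up to factors bounded in terms of $r$, both $\bG^F$ and its derived subgroup have order $q_F^{\dim\bG}$. We write $G=(\bG^\sigma)'$, and in this subsection $q=q_\sigma$.

\begin{theorem}[{\cite[Theorems 0.5, 0.6 and 4.2]{LP}}]\label{t:LP}
\leavevmode
\begin{itemize}
\item[(i)] There is a $\bG$-module $N$, coming from a representation over $\mathbf Z$ that depends only on the root system, with the following property. If $H\le\bG$ is finite and every $H$-invariant subspace of $N$ is $\bG$-invariant, then $(\bG^F)'\le H\le\bG^F$ for some Steinberg endomorphism $F$.
\item[(ii)] Fix a constructible family of closed subvarieties of the adjoint Chevalley group scheme. If $q$ is large enough, then $|X\cap G|\le Cq^{\dim X}$ for every member $X\subseteq\bG$ of the family. The constant $C$ and the lower bound on $q$ depend only on the family.
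\end{itemize}
\end{theorem}

Part (ii) is proved in \cite{LP} for all ``sufficiently general'' finite subgroups, and $G$ is one of these when $q$ is large \cite[Section 3]{LP}.

\begin{theorem}\label{t:bounded}
Let $q$ be sufficiently large in terms of $r$, and let $P$ be a maximal parabolic subgroup of $G$. There is $z\in P$ such that, for every $x\in G\sm P$ and for random $h\in P$,
\[
\Prob[\gen{x^h,z}\ne G]\ll_r1/q.
\]
\end{theorem}

\begin{proof}
Write $P=\bP\cap G$, where $\bP$ is a $\sigma$-stable parabolic subgroup, and let $\bT\le\bP$ be a $\sigma$-stable maximal torus. Then $|P|\gg_rq^{\dim\bP}$ and $|\bT\cap G|\gg_rq^r$. Put $\eta=1/(2\dim\bG)$. We claim that some $z\in\bT\cap G$ has the following properties:
\begin{itemize}
\item[(a)] no root is trivial on $z$, and distinct weights of $N$ take distinct values on $z$;
\item[(b)] $z\notin\bG^F$ for every Steinberg endomorphism $F$ with $q_F\le q^{1-\eta}$.
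\end{itemize}
By Theorem~\ref{t:LP}(ii), the number of elements of $\bT\cap G$ that fail (a) is $\ll_rq^{r-1}$. Suppose that $z$ satisfies (a) and is fixed by some $F$ as in (b). Then $F$ stabilizes $\bT=C_\bG(z)^\circ$, and $z$ lies in $\bT^F$, which has order at most $(q_F+1)^r$. The action of $F$ on characters sends each simple root to a root multiplied by a power of $p$, and this power is $O(q)$. So the number of possibilities for $\bT^F$ is $\ll_r(\log q)^r$. Altogether $o(q^r)$ elements are excluded, and the claim follows.

Let $H=\gen{x^h,z}$. Suppose first that every $H$-invariant subspace of $N$ is $\bG$-invariant, and take $F$ as in Theorem~\ref{t:LP}(i). By (b) we have $q_F>q^{1-\eta}$, so $|G:H|\ll_rq^{1/2}$. Proper subgroups of $G$ have index $\gg q$ by \cite{LaS}, and therefore $H=G$.

Thus if $H\ne G$, then $x^h$ lies in a proper closed subgroup $K$ which is the stabilizer of a $z$-invariant subspace of $N$. By (a), this subspace is $\bT$-invariant, so $\bT\le K$. The number of closed subgroups containing $\bT$ is bounded in terms of $r$: the group $K^\circ$ is generated by $\bT$ and root subgroups \cite[Proposition 13.20]{Bo}, and $K=K^\circ N_K(\bT)$. It is therefore enough to treat one $K$ at a time.

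Let $X=\{h\in\bP:x^h\in K\}$. As $x$ and the subspace defining $K$ vary, these closed sets form a constructible family. By Theorem~\ref{t:LP}(ii) and the connectedness of $\bP$, we only have to show that $X\ne\bP$.

Suppose that $X=\bP$. Then $x$ lies in $L=\bigcap_{h\in\bP}hKh^{-1}$, which is normalized by $\bP$. The group $L\bP$ is parabolic, and it contains $\gen{x,P}=G$, so $L\bP=\bG$. Hence $L$ is normal in $\bG$. But $x\in L\le K$, and $\bG$ is simple as an abstract group. This is a contradiction.
\end{proof}

\subsection{Large rank}

We now work in $\Omega$, with $n$ large and $q$ arbitrary. Let $P$ be the stabilizer of the $k$-space $U$. If $\Omega=\SL_n(q)$, we apply the inverse-transpose automorphism if necessary and assume that $k\ge n/2$. Otherwise we keep the notation of Section~\ref{s:random}.

We list our choices of $z\in P$. In each of them we need a prime $a$, with $\log n\le a\le6\log n$, that divides none of the nonzero members of a given list of four integers. These integers have absolute value at most $n$, while the product of the primes in the given range is $n^{5+o(1)}$. So $a$ exists. In all cases $z$ acts on $A$ as in Definition~\ref{d:admissible}(2). We take $\delta=1$, except in orthogonal groups with $q$ odd. There we choose $\delta$ so that $z$ has trivial spinor norm, which is possible because $a$ is odd.

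\begin{choice}
\leavevmode

\textbf{Case 1:} $\Omega=\SL_n(q)$. The list is $n$, $k$, $n-k$, $2k-n$. Write $U=A_1\oplus A_2$ and $V=U\oplus C$, with $A_1=A$. Let $z$ be a special Singer cycle on $A_2$ and on $C$.

\textbf{Case 2:} $\Omega\ne\SL_n(q)$ and $k>n/5$. The list is $n$, $k$, $w$, $2k-w$. Write $U=A_1\oplus A_2$, with $A_1=A$, and let $U'=A_1^*\oplus A_2^*$ be the dual decomposition. Let $z$ be a special Singer cycle on $A_2$. If $W\neq0$, let $z$ act on $W$ as follows.
\begin{itemize}
\item[$\diamond$] If $W$ is symplectic or of minus type, $z$ is a Singer isometry.
\item[$\diamond$] If $W$ is unitary, or orthogonal of odd dimension, $z$ is regular unipotent.
\item[$\diamond$] If $W$ is of plus type and $(w,q)\ne(4,2)$, then $W=C\oplus C^*$ and $z$ is a Singer cycle on $C$.
\item[$\diamond$] If $W$ is of plus type and $(w,q)=(4,2)$, then $z$ acts as $J$.
\end{itemize}

\textbf{Case 3:} $\Omega\ne\SL_n(q)$ and $k\le n/5$. We first define $z$ on a nondegenerate subspace $V_0$ containing $U\oplus U'$, in such a way that $zU=U$. Unless stated otherwise, $V_0=U\oplus U'$.
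\begin{itemize}
\item[(a)] Let $\Omega=\Sp_n(q)$ with $q$ even, or let $\Omega=\Omega^\pm_n(q)$ with $k\ge2$. If $(k,q)\ne(1,2),(2,2)$, then $z$ is a Singer cycle on $U$.
\item[(b1)] For the same groups with $(k,q)=(2,2)$, the element $z$ acts as $J$.
\item[(b2)] If $\Omega$ is unitary, or symplectic with $q$ odd, or orthogonal with $n$ odd, then $z$ is regular unipotent on $V_0$. In the orthogonal case $\dim V_0=2k+1$.
\item[(b3)] If $\Omega=\Sp_n(2)$ and $k=1$, then $z$ is regular unipotent on $V_0$, and $\dim V_0$ is $2$ or $4$. We decide which in the proof of Theorem~\ref{t:main}.
\item[(c)] If $\Omega=\Omega^\pm_n(q)$ and $k=1$, then $z$ is trivial on $V_0$.
\end{itemize}
Let $m=\dim V_0^\perp$. The list is $n$, $k$, $m$, $m-2$. Write
\[
V_0^\perp=(A\oplus A^*)\perp B\perp B'.
\]
We take $B'=0$ if this makes $B$ symplectic, of minus type, or unitary of odd dimension. Otherwise we take $B'$ of minus type and dimension $2a+2$, or unitary of dimension $a+2$, and then $B$ is again of one of these kinds. Let $z$ be a Singer isometry on $B$ and on $B'$. Note that $\dim B>n/2$.
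\end{choice}

In each case $z\in\Omega$; for orthogonal groups with $q$ even, this is because $[V,z]$ has even dimension. Moreover $z$ is admissible: condition (3) follows from the choice of $a$, and condition (4) from the order of $z$ on $A_2$ or on $B$. By the choice of $a$ and the facts in Section~\ref{ss:elements}, no two of the following summands have a common composition factor:
\begin{equation}\label{e:summands}
\begin{array}{ll}
A_1,\ A_2,\ C&\text{in Case 1},\\
A_1,\ A_2,\ A_1^*,\ A_2^*,\ W&\text{in Case 2},\\
V_0,\ A,\ A^*,\ B,\ B'&\text{in Case 3}.
\end{array}
\end{equation}
So a $z$-invariant subspace is the direct sum of its intersections with these summands. All nonzero summands other than $W$ and $V_0$ are irreducible.

Fix $x\in\Omega\sm P$, let $h\in P$ be random, and put $g=x^h$ and $H=\gen{g,z}$. By Proposition~\ref{p:criterion},
\begin{equation}\label{e:union}
\Prob[H\ne\Omega]\le\pi_1+\pi_2.
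\end{equation}
Here $\pi_1$ is the probability that $H$ is reducible or that $gA$ has zero projection onto $A$. If $\Omega$ is symplectic and $q$ is even, then $\pi_2$ is the probability that $H$ preserves a quadratic form, and otherwise $\pi_2=0$.

\begin{theorem}\label{t:irreducible}
We have $\pi_1\le\rho+O(q^{1-a})$, where $\rho=\min\{1/2,2/q\}$. If $\Omega$ is symplectic and $q$ is even, we may take $\rho=\min\{1/4,1/q\}$. In Case \textup{3(b3)} we may take $\rho=0$.
\end{theorem}

\begin{proof}
Call an event \emph{negligible} if its probability is $O(q^{1-a})$. We go through the three cases.

\textbf{Case 1.} Let $p_1$ and $p_2$ be the projections onto $A_1$ and $A_2$. As in Lemma~\ref{l:first}(i), the event $gA_j\le U$ is negligible for $j=1,2$.

Suppose that $v\in gA_j\sm U$, and average over the elements $r=1+\varphi$ with $\varphi\in\Hom(C,U)$. Then $r^{-1}v\in g^rA_j$, and the $U$-component of $r^{-1}v$ is uniform in $U$. So, outside a negligible event, both $gA_1$ and $gA_2$ have nonzero projection onto each of $A_1$, $A_2$ and $C$.

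Now average over the elements $r=1+\varphi$ with $\varphi\in\Hom(C,A_1)$. They are trivial on $A_1$ and satisfy $p_2r^{-1}=p_2$, so $p_2g^r$ and $p_2g$ agree on $A_1$. On $C$ we have $p_2g^r=p_2g+p_2g\varphi$. Hence the probability that $p_2gA_1\ne0$ and $p_2gC=0$ is at most $q^{-\dim C}\le1/q$.

If none of these events occurs, an $H$-invariant subspace that contains $C$ contains $A_2$, and one that contains $A_1$ or $A_2$ is $V$. Also $p_1gA_1\ne0$. So $\pi_1\le1/q+O(q^{1-a})$.

\textbf{Case 2.} Consider the following conditions:
\begin{itemize}
\item[(i)] $(gA_i,A_j^*)\ne0$ for all $i,j\in\{1,2\}$;
\item[(ii)] $(gA_1^*,A_2^*)\ne0$;
\item[(iii)] the projection of $gU$ to $W$ generates $W$ as a $\gen z$-module.
\end{itemize}
Condition (i) says that $gA_i$ has nonzero projection onto $A_j$. We claim that the three conditions make $H$ irreducible.

Let $Y$ be $H$-invariant, and suppose that $Y\cap U\ne0$. Then $Y$ contains $A_1$ or $A_2$. So $Y\ge U$ by (i), and $Y\ge U^\perp$ by (iii). Thus $Y^\perp\le U$. If $Y^\perp\ne0$, the same argument gives $Y^\perp\ge U^\perp$. Then $Y^\perp=U$, contrary to $g\notin P$. Hence $Y=V$.

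It follows that if $0\ne Y\ne V$, then both $Y$ and $Y^\perp$ meet $U$ trivially. Since $A_1\not\le Y^\perp$, we have $A_1^*\le Y$, and since $A_2\not\le Y$, we have $A_2^*\le Y^\perp$. This contradicts (ii), and the claim is proved.

The failure of (i) is negligible by Lemma~\ref{l:first}. The failure of (ii) is then negligible by Lemma~\ref{l:transfer}(ii), applied with $S=A_1$, $S'=A_1^*$ and $D=A_2^*$.

For (iii) we may assume that $W\ne0$. Average over $P_0$, and apply Lemma~\ref{l:vector}(ii) to a vector of $gU\sm U$. It suffices to bound the probability that a random vector of $W$, or a random singular $1$-space of $W$, lies in a maximal submodule.

If $z$ is a Singer isometry on $W$, this probability is at most $q^{-w}\le q^{-2}$. This covers all symplectic groups.

Suppose that $z$ is regular unipotent on $W$. There is one maximal submodule, and it is a hyperplane, so a random vector lies in it with probability $1/Q$. If $w\geq 2$, this hyperplane is orthogonal to a singular vector. The proportion of singular $1$-spaces outside it is
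\[
\frac{q^{w-2}(q-1)}{q^{w-1}-1}\qquad\text{or}\qquad\frac{q^{2w-3}(q^2-1)}{(q^w-(-1)^w)(q^{w-1}+(-1)^w)}
\]
in the orthogonal and unitary cases respectively. Both numbers are at least $1-1/q$.

If $W=C\oplus C^*$, the maximal submodules are $C$ and $C^*$. In both models the probability is at most $2/(q^{w/2-1}+1)$, and this is at most $\min\{1/2,2/q\}$ because $w\ge4$ and $(w,q)\ne(4,2)$.

Finally, if $z$ acts as $J$, the unique maximal submodule contains $4$ of the $16$ vectors and $3$ of the $9$ singular $1$-spaces.

\textbf{Case 3.} In (b1), (b2) and (b3), let $S\le U$ be the unique minimal submodule of $V_0$. In (a) and (c), let $S=U$. Consider the following conditions:
\begin{itemize}
\item[(i)] $(gS,B)\ne0$;
\item[(ii)] $(gC,B)\ne0$ for each nonzero $C\in\{A,A^*,B'\}$, and $(gA,A^*)\ne0$;
\item[(iii)] in case (a), $(gU',B)\ne0$;
\item[(iv)] in case (c), $V_0$ contains no eigenvector of $g$.
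\end{itemize}
The last part of (ii) says that $gA$ has nonzero projection onto $A$. We claim that these conditions make $H$ irreducible.

Suppose not. Passing to the orthogonal complement if necessary, we find an $H$-invariant subspace $Y$ with $0<\dim Y\le n/2$. It does not contain $B$, so $(gY,B)=(Y,B)=0$ by \eqref{e:summands}. By (ii) we have $Y\le V_0$, and by (i) we have $S\not\le Y$. This is impossible in (b1), (b2) and (b3). In (a) it forces $Y=U'$, contrary to (iii). In (c) it forces $\dim Y=1$, contrary to (iv). The claim follows.

By Lemma~\ref{l:first}, the events $(gU,B)=0$ and $(gU,A^*)=0$ are negligible. So the failure of (ii) is negligible, by Lemma~\ref{l:transfer}(i). Again by Lemma~\ref{l:first}, the failure of (i) is negligible if $S=U$. The equality $S=U$ can fail only in (b2), and there (i) fails with probability at most $1/q+O(q^{1-a})$.

Up to a negligible event, Lemma~\ref{l:transfer}(ii) shows that (iii) fails with probability at most $q^{-k}$ in the symplectic case, where $q^k\ge4$, and at most $q^{1-k}$ in the orthogonal case, where $k\ge2$. By Lemma~\ref{l:plane}, condition (iv) fails with probability at most $1/q+O(q^{1-a})$. At most one of these main terms occurs for any given group, and none occurs in (b1) or (b3). This gives the stated bounds.
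\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:prob}]
Suppose that $G$ is classical of dimension $n$, with $n$ large. If $\Omega$ is symplectic and $q$ is even, then $\Fix(z)=0$, because Case 3(b3) is excluded. So $\pi_2\le1/q$ by Lemma~\ref{l:quadratic}. Now \eqref{e:union} and Theorem~\ref{t:irreducible} give, in all cases,
\[
\Prob[H\ne\Omega]\le\min\{3/4,2/q\}+O(q^{1-a}).
\]
Since $a\ge\log n$, this is at most $\min\{4/5,3/q\}$ once $n$ exceeds an absolute constant. The remaining groups have bounded rank, and Theorem~\ref{t:bounded} applies to all but finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem~\ref{t:prob}, we may assume that $G=\Sp_n(2)$ and $U=\gen e$.

Suppose that $x$ is the transvection $v\mapsto v+(v,c)c$. Since $x\notin P$, we have $(c,e)=1$. Let $z\in P$. By a theorem of Dye \cite{Dy}, every element of $G$ preserves a quadratic form, so $z$ preserves some $\kappa$. As $z$ fixes $e$, it also preserves $\kappa+(\cdot,e)^2$. One of these two forms takes the value $1$ at $c$, and $x$ preserves that form. Hence $\gen{x,z}\ne G$.

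Now suppose that $x$ is not a transvection, and take $z$ as in Case 3(b3). By \eqref{e:union} and Theorem~\ref{t:irreducible}, it suffices to choose $\dim V_0$ so that $\pi_2\le1/2$. In either dimension $\Fix(z)=U$. Choose $f\in V_0$ with $zf=f+e$. Every $z$-invariant quadratic form $\kappa$ satisfies $\kappa(f+e)=\kappa(f)$, that is, $\kappa(e)=(e,f)$. This value is $1$ if $\dim V_0=2$. It is $0$ if $\dim V_0=4$, because then $\ker(z-1)^2$ is totally singular.

Assume first that $[V,x]$ is a $2$-space containing $e$, and take $\dim V_0=4$. The space $[V,g]$ is also a $2$-space containing $e$. Since $g$ moves $e$ and $\Fix(g)=[V,g]^\perp$, this space is nondegenerate, and $g$ acts on it with order $3$. A $g$-invariant quadratic form is then constant on its three nonzero vectors, and the constant must be $1$. So no such form is $z$-invariant, and $\pi_2=0$.

In all other cases take $\dim V_0=2$. The space $\Fix(x)\cap e^\perp=([V,x]+U)^\perp$ has codimension at least $3$. So $x$ preserves at most $2^{n-3}$ of the $2^{n-1}$ quadratic forms with $\kappa(e)=1$. These forms fall into $2^{n-2}$ pairs $\{\kappa,\kappa+(\cdot,e)^2\}$, and the $z$-invariant forms make up one pair. Each pair contains one form of each type, so $P$ permutes the pairs transitively, by Witt's theorem. Therefore $\pi_2\le2^{n-3}/2^{n-2}=1/2$.
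\end{proof}

Corollary~\ref{c:coclique} follows from Theorem~\ref{t:main} and the fact that two transvections of $\Sp_n(2)$ generate a dihedral group.

\begin{proof}[Proof of Corollary \ref{c:twins}]
Every proper parabolic subgroup is an intersection of maximal ones. So suppose that $x$ and $y$ have the same neighbours, and that a maximal parabolic subgroup $P$ contains $y$ but not $x$. No element of $P$ is adjacent to $y$, and hence none is adjacent to $x$. By Theorem~\ref{t:main}, $G=\Sp_n(2)$, $P$ is the stabilizer of a vector, and $x$ is a transvection.

The same argument, with $x$ and $y$ interchanged, shows that $y$ stabilizes every totally singular $2$-space that $x$ stabilizes. Each $1$-space of the hyperplane $\Fix(x)$ is the intersection of two totally singular $2$-spaces of $\Fix(x)$. So $y$ is trivial on $\Fix(x)$. As $y\ne1$, we get $y=x$, a contradiction.
\end{proof}

\begin{thebibliography}{KRD}

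\bibitem[As]{As} Aschbacher, M., On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem[Bo]{Bo} Borel, A., {\it Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[BGK]{BGK} Breuer, T., Guralnick, R. M., and Kantor, W. M., Probabilistic generation of finite simple groups, II, {\it J. Algebra} {\bf 320} (2008), 443--494.

\bibitem[CLR]{CLR} Cameron, P. J., Lucchini, A., and Roney-Dougal, C. M., Generating sets of finite groups, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 6751--6770.

\bibitem[Dy]{Dy} Dye, R. H., Interrelations of symplectic and orthogonal groups in characteristic two, {\it J. Algebra} {\bf 59} (1979), 202--221.

\bibitem[FGG]{FGG} Fulman, J., Garzoni, D., and Guralnick, R. M., Probabilistic generation of finite almost simple groups, arXiv preprint (2024).

\bibitem[GNP]{GNP} Glasby, S. P., Niemeyer, A. C., and Praeger, C. E., The probability that two elements with large $1$-eigenspaces generate a classical group, arXiv:2603.22638.

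\bibitem[GK]{GK} Guralnick, R. M., and Kantor, W. M., Probabilistic generation of finite simple groups, {\it J. Algebra} {\bf 234} (2000), 743--792.

\bibitem[GS]{GS} Guralnick, R. M., and Saxl, J., Generation of finite almost simple groups by conjugates, {\it J. Algebra} {\bf 268} (2003), 519--571.

\bibitem[Hu]{Hu} Huppert, B., Singer-Zyklen in klassischen Gruppen, {\it Math. Z.} {\bf 117} (1970), 141--150.

\bibitem[KRD]{KRD} Kelsey, V., and Roney-Dougal, C. M., Maximal cocliques in the generating graphs of the alternating and symmetric groups, arXiv:2007.12021.

\bibitem[KL]{KL} Kleidman, P. B., and Liebeck, M. W., {\it The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series {\bf 129}, Cambridge University Press, 1990.

\bibitem[LaS]{LaS} Landazuri, V., and Seitz, G. M., On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

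\bibitem[LP]{LP} Larsen, M. J., and Pink, R., Finite subgroups of algebraic groups, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 1105--1158.

\bibitem[LS]{LS} Liebeck, M. W., and Shalev, A., Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, {\it J. Algebra} {\bf 184} (1996), 31--57.

\bibitem[Sa]{Sa} Saunders, J., Maximal cocliques in $\PSL_2(q)$, arXiv:1802.09449.

\bibitem[St]{St} Steinberg, R., Generators for simple groups, {\it Canadian J. Math.} {\bf 14} (1962), 277--283.

\bibitem[Zs]{Zs} Zsigmondy, K., Zur Theorie der Potenzreste, {\it Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}

\end{document}
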